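\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\tm}{T_{max}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{The critical decay rate for finite-time blow-up in a planar Keller--Segel system with signal-dependent mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
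\noindent
We study the Neumann problem for the fully parabolic chemotaxis system
\[
\left\{\begin{array}{l}
u_t=\na\cdot\big(e^{-\beta v}(\na u-u\na v)\big),\\
\tau v_t=\Delta v-v+u,
\end{array}\right.
\]
in a smoothly bounded domain $\Om\subset\R^2$, with $\tau>0$ and $\beta\ge0$. For $\beta=0$ this is the classical Keller--Segel system, which has solutions blowing up in finite time. For $\beta=1$ it is the local sensing model, in which blow-up is delayed to infinite time. We prove that the transition occurs exactly at $\beta=\frac12$. If $\beta\ge\frac12$, then all solutions are global, without any condition on mass, symmetry or $\tau$. If $\beta<\frac12$, then in a disk there are solutions of every mass above $8\pi$ which blow up in finite time. In particular, finite-time blow-up is excluded in Keller and Segel's model with exponential motility for every admissible distance between the receptors of a cell.
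\end{abstract}

\section{Introduction}\label{s1}
The speed of a cell often depends on the same chemical that steers it. In the model which Keller and Segel derived from a random walk in \cite{KS71}, one motility function $\mu$ governs both effects. Coupled with signal production, it reads
\begin{equation}\label{KS}
\left\{\begin{array}{l}
u_t=\na\cdot\big(\mu(v)\na u+(1-\alpha)\,u\,\mu'(v)\na v\big),\\[1mm]
v_t=\Delta v-v+u,
\end{array}\right.
\end{equation}
where $u$ is the cell density, $v$ is the signal concentration, and $\alpha\in[0,1)$ is the ratio of the distance between the receptors of a cell to its step length.

For the classical planar system with constant coefficients, solutions are bounded if their mass is below $4\pi$, or below $8\pi$ in the radial case (\cite{NSY}). Larger masses admit unbounded solutions (\cite{HW}), and radial solutions may blow up in finite time (\cite{HV,Miz}). A different picture has emerged for \eqref{KS} with $\alpha=0$, the case of local sensing, whose analysis includes \cite{TW17}. For $\mu(v)=e^{-v}$ the critical mass persists (\cite{JW}), but all solutions are global, so that blow-up can only take place in infinite time (\cite{BLT,FJ20,FJ21}). Global solvability has since been extended to general motilities and higher dimensions (\cite{FS,JLZ}). Indirect signal production causes a similar delay; see \cite{LL} for a recent result.

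The proofs for local sensing depend on the fact that for $\alpha=0$ the first equation becomes $u_t=\Delta(\mu(v)u)$. After inverting $1-\Delta$, one can then use duality or comparison arguments. This form is lost for every $\alpha\neq0$. In that case the results known to us concern parabolic-elliptic simplifications, or restrict the parameters or the mass (\cite{AY,Wang,WZ}). To the best of our knowledge, it has remained open whether solutions of \eqref{KS} with exponential motility can blow up in finite time when $\alpha\in(0,1)$, and hence whether the delay is a peculiarity of local sensing.

If $\mu(v)=de^{-\chi v}$ with $d,\chi>0$ and $\alpha<1$, then multiplying $u$ and $v$ by $(1-\alpha)\chi$ and rescaling time leads to
\begin{equation}\label{0}
\left\{\begin{array}{ll}
u_t=\na\cdot\big(e^{-\beta v}(\na u-u\na v)\big),\qquad & x\in\Om,\ t>0,\\[1mm]
\tau v_t=\Delta v-v+u, & x\in\Om,\ t>0,\\[1mm]
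\partial_\nu u=\partial_\nu v=0, & x\in\pO,\ t>0,\\[1mm]
u(x,0)=u_0(x),\quad v(x,0)=v_0(x), & x\in\Om,
\end{array}\right.
\end{equation}
with $\beta=\frac1{1-\alpha}$ and $\tau=d$. We consider \eqref{0} for arbitrary $\beta\ge0$ and $\tau>0$, in a bounded domain $\Om\subset\R^2$ with smooth boundary, and assume that
\begin{equation}\label{init}
u_0\in W^{1,\infty}(\Om)\text{ and }v_0\in W^{1,\infty}(\Om)\text{ are nonnegative, with }m:=\io u_0>0.
\end{equation}

A formal computation suggests what to expect. An aggregate of mass $8\pi$ and width $\lambda$ produces a signal of height about $4\ln\frac1\lambda$. Its mobility is then of order $\lambda^{4\beta}$, and halving its width should take a time of order $\lambda^{2-4\beta}$. These times are summable precisely if $\beta<\frac12$. Two difficulties stand in the way of a proof. First, the energy of \eqref{0} is unbounded from below at large mass. Second, the signal lags behind the cells, so that a moving aggregate might stay in regions where $v$ is bounded and the mobility is not small. Our main result shows that the prediction is nevertheless correct, including at the endpoint.

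\begin{theo}\label{theo1}
Let $\Om\subset\R^2$ be a bounded domain with smooth boundary, and let $\tau>0$ and $\beta\ge\frac12$. Then for all $(u_0,v_0)$ satisfying \eqref{init}, the problem \eqref{0} has a global classical solution, which is unique in the class specified in Lemma~\ref{loc}.
\end{theo}

The condition on $\beta$ cannot be relaxed, and the solutions need not be bounded.

\begin{theo}\label{theo2}
Let $\Om=B_R(0)\subset\R^2$ with $R>0$, and let $\tau>0$, $\beta\ge0$ and $m>8\pi$. Then there are smooth radial initial data satisfying \eqref{init} with $\io u_0=m$ such that the solution of \eqref{0}, with maximal existence time $\tm$, fulfills
\[
\limsup_{t\nearrow\tm}\|u(\cdot,t)\|_{L^\infty(\Om)}=\infty .
\]
Here $\tm<\infty$ if $\beta<\frac12$, and $\tm=\infty$ if $\beta\ge\frac12$.
\end{theo}

\noindent{\bf Remark.}\quad {\bf (i)} In terms of \eqref{KS} with $\mu(v)=de^{-\chi v}$, Theorem~\ref{theo1} gives global solvability for all $\alpha\in[-1,1)$. This contains the whole range of \cite{KS71}. The case $\alpha=0$ is the known one.

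{\bf (ii)} Both theorems are confined to two dimensions and to exponential mobility. We do not address non-radial finite-time blow-up for $\beta<\frac12$.

\medskip
\noindent{\bf Main ideas.}\quad
Our starting point is taken from the work of Black and Li \cite{BL} on a doubly degenerate Keller--Segel system. There the flux is written as a mobility times $\na(\ln u-v)$, so that the classical Lyapunov functional survives whatever the mobility is. Its dissipation is combined with renormalizations of $u$, and with a heat kernel lower bound for $v$ which controls the mobility. In \cite{BL} that bound keeps the mobility positive. Here a localized version of it makes the mobility small. The dissipation limits the speed at which concentrated mass can travel, and consequently the signal is large near any such mass (Lemma~\ref{lower}).

The number $\frac12$ enters through a pointwise divergence identity (Lemma~\ref{ident}). It involves a trace-free tensor and a $P$-function of the kind used in rigidity theorems for elliptic equations, following Obata \cite{Ob}; see \cite{DEJ} for the Liouville equation. The identity shows that the entropy $\io u\ln u$ is dissipated up to an error caused by the lag of the signal. By the previous step, this error is small at very large densities (Lemma~\ref{small}). We remove the remaining densities by a renormalization whose cut-off varies on the scale of $\ln\ln u$ (Lemma~\ref{renorm}). This yields an entropy bound on finite time intervals, and then Theorem~\ref{theo1}.

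For Theorem~\ref{theo2} we follow the strategy of \cite{Win13} and estimate the energy by a sublinear power of its dissipation (Lemma~\ref{static}).

\section{Local solutions and the energy identity}\label{s2}
Since \eqref{0} is a triangular system, its local theory is standard.

\begin{lem}\label{loc}
Let $\beta\ge0$ and $\tau>0$, and assume \eqref{init}. Then there exist $\tm\in(0,\infty]$ and a unique classical solution of \eqref{0} with
\[
u,v\in\bigcap_{q>2}C^0([0,\tm);W^{1,q}(\Om))\cap C^\infty(\bom\times(0,\tm)),
\]
such that $u>0$ and $v\ge0$ in $\bom\times(0,\tm)$, and such that
\begin{equation}\label{ext}
\text{if }\tm<\infty,\quad\text{then}\quad\limsup_{t\nearrow\tm}\|u(\cdot,t)\|_{L^\infty(\Om)}=\infty.
\end{equation}
In a disk, radial data give radial solutions.
\end{lem}
\begin{proof}
This follows from Amann's theory \cite{Am} and the maximum principle; compare \cite{JW} for $\beta=1$. Symmetry is a consequence of uniqueness.
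\end{proof}

We write $\|\cdot\|_p$ for the norm of $L^p(\Om)$, and $\|\vp\|_{1,2}^2:=\|\vp\|_2^2+\|\na\vp\|_2^2$. Throughout we use the notation
\begin{equation}\label{not}
\gamma:=e^{-\beta v},\quad h:=\ln u-v,\quad f:=\Delta v-v+u,\quad V:=(1-\Delta)^{-1}u,\quad w:=V-v,
\end{equation}
where the inverse is taken under Neumann boundary conditions, as in \cite{BLT,FJ20}. Then $0<\gamma\le1$, $V\ge0$ and $(1-\Delta)w=f$. Along solutions we have $f=\tau v_t$. We also set
\[
\cF:=\io u\ln u-\io uv+\frac12\|v\|_{1,2}^2
\qquad\text{and}\qquad
\cD:=\io\gamma u|\na h|^2+\frac1\tau\io f^2 .
\]
Completing a square shows that
\begin{equation}\label{FV}
\cF=\io u\ln u-\frac12\io uV+\frac12\|w\|_{1,2}^2 .
\end{equation}
As in \cite[Lemma 3.1]{BL}, the mobility affects $\cD$ but not $\cF$.

\begin{lem}\label{energy}
For $t\in(0,\tm)$ we have $\io u=m$ and
\begin{equation}\label{en}
\frac{d}{dt}\cF=-\cD,
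\end{equation}
and every Lipschitz function $\zeta$ on $\R^2$ satisfies
\begin{equation}\label{flux}
\Big|\frac d{dt}\io\zeta u\Big|\le\|\na\zeta\|_\infty\sqrt{m\cD}.
\end{equation}
\end{lem}
\begin{proof}
The first equation in \eqref{0} reads $u_t=\na\cdot(\gamma u\na h)$. This gives conservation of mass and, by the Cauchy--Schwarz inequality and $\gamma\le1$, also \eqref{flux}. Moreover, $\frac d{dt}\cF=\io hu_t-\io fv_t=-\cD$.
\end{proof}

We shall use the following standard facts, in which $C$ depends only on $\Om$ and $\tau$. Elliptic regularity and the usual bounds for the Neumann Green function give
\begin{equation}\label{ell}
\|V\|_2\le Cm,\qquad|\na V(x)|\le C\io\frac{u(y)}{|x-y|}\,dy,\qquad\|w\|_{W^{2,2}(\Om)}\le C\|f\|_2,
\end{equation}
and the Riesz potential satisfies the weak type estimate
\begin{equation}\label{riesz}
s^2\,\Big|\Big\{x\in\Om:\io\frac{|\vp(y)|}{|x-y|}\,dy>s\Big\}\Big|\le C\|\vp\|_1^2\qquad\text{for all }s>0.
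\end{equation}
With $E(s):=e^{s(\Delta-1)}$ under Neumann conditions,
\begin{equation}\label{duh}
v(\cdot,t)=E\big(\tfrac t\tau\big)v_0+\frac1\tau\int_0^tE\big(\tfrac s\tau\big)u(\cdot,t-s)\,ds,
\end{equation}
and for all $s>0$ we have (\cite[Lemma 1.3]{Win10})
\begin{equation}\label{semi}
e^{\frac s2}\|E(s)\vp\|_2+\|\na E(s)\vp\|_1+s\|\na E(s)\vp\|_\infty\le Cs^{-\frac12}\|\vp\|_1 .
\end{equation}
The Neumann heat kernel $K$ satisfies (\cite{CK})
\begin{equation}\label{gauss}
K(x,y,s)\ge\frac1{Cs}\,e^{-C|x-y|^2/s}\qquad\text{for all }x,y\in\bom\text{ and }s\in\big(0,\tfrac1\tau\big].
\end{equation}
Finally, we need a weak form of Ladyzhenskaya's inequality (cf.\ \cite{MRR}).

\begin{lem}\label{lady}
There is $C=C(\Om)>0$ with the following property. If $0\le\vp\in W^{1,2}(\Om)$ satisfies $s^2|\{\vp>s\}|\le A$ for all $s>0$, then $\io\vp^4\le CA\|\vp\|_{1,2}^2$.
\end{lem}
\begin{proof}
For $k>0$, the layer cake formula gives $\io\min\{\vp,k\}^4\le2Ak^2$. Since $W^{1,\frac43}(\Om)\hookrightarrow L^4(\Om)$, H\"older's inequality gives
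\[
\io(\vp-k)_+^4\le C|\{\vp>k\}|\,\|\vp\|_{1,2}^4\le CAk^{-2}\|\vp\|_{1,2}^4 .
\]
We choose $k=\|\vp\|_{1,2}$.
\end{proof}

\section{A priori estimates from a divergence identity}\label{s3}
In Sections~\ref{s3}--\ref{s5} we assume that
\[
\beta\ge\tfrac12\qquad\text{and}\qquad T:=\tm<\infty,
\]
and work towards a contradiction. After a shift in time, we may assume that the solution is smooth, with $u>0$, on $\bom\times[0,T)$. Constants $C,c,c_1,\dots$ may depend on $\Om$, $\beta$, $\tau$, $T$ and the initial data. They do not depend on $t\in(0,T)$, nor on the parameters $\eps,\delta,\eta,\sigma,k,r,N$ introduced below. All estimates will be expressed through
\[
\cH(t):=\io u\ln(e+u)\ \ge m .
\]

\begin{lem}\label{budget}
For all $t\in(0,T)$ and $\vp\in W^{1,2}(\Om)$,
\begin{equation}\label{trud}
\io u\vp^2\le C\cH(t)\|\vp\|_{1,2}^2
\end{equation}
and
\begin{equation}\label{bud}
\|v(\cdot,t)\|_{1,2}^2+\int_0^t\cD\le C\cH(t).
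\end{equation}
\end{lem}
\begin{proof}
We use $\xi\xi'\le\xi\ln(e+\xi)+e^{\xi'}$ with $\xi=u$ and $\xi'=c\vp^2/\|\vp\|_{1,2}^2$. For small $c>0$, Trudinger's inequality bounds $\io e^{\xi'}$, and \eqref{trud} follows because $\cH\ge m$. Consequently
\[
\io uv\le\Big(m\io uv^2\Big)^{\frac12}\le\frac14\|v\|_{1,2}^2+C\cH .
\]
Thus $\cF\ge\frac14\|v\|_{1,2}^2-C\cH$, and an integration of \eqref{en} gives \eqref{bud}.
\end{proof}

The function $w$ measures the lag of the signal. The next estimate for it is scaling invariant. The splitting in its proof goes back to Meyer \cite{Me}.

\begin{lem}\label{lag}
For all $t\in(0,T)$ we have $\|\na w\|_4^4\le C\|f\|_2^2$.
\end{lem}
\begin{proof}
Let $\lambda>0$. We split the integral in \eqref{duh} at $s=\min\{t,c_1\lambda^{-2}\}$. By \eqref{semi}, for large $c_1$ the gradient of the part with larger $s$ is at most $\frac\lambda3$ in modulus. The gradient of the other part has $L^1$ norm at most $C/\lambda$. The first term in \eqref{duh} is bounded in $W^{1,2}(\Om)$. Chebyshev's inequality therefore gives $\lambda^2|\{|\na v|>\lambda\}|\le C$. By \eqref{ell} and \eqref{riesz} the same holds for $\na V$, and hence for $\na w$. We now apply Lemma~\ref{lady} to $|\na w|$ and use \eqref{ell}.
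\end{proof}

We introduce the symmetric trace-free matrix
\[
S:=D^2V-\beta\,\na V\otimes\na V-\frac12\big(\Delta V-\beta|\na V|^2\big)\,{\rm Id}
\]
and the positive functions
\[
\rho:=|\na V|^2+2u,\qquad P:=\gamma\rho,\qquad\psi:=\sqrt P .
\]
Their choice is guided by the solutions of Liouville's equation in the plane, for which $S$ vanishes and $P$ is constant when $\beta=\frac12$. The relevant dissipation is
\[
a:=\gamma\Big(u|\na h|^2+2|S|^2+(2\beta-1)u|\na V|^2\Big),\qquad\cA(t):=1+\io a+\io f^2 .
\]
Since $\beta\ge\frac12$, all three summands of $a$ are nonnegative.

\begin{lem}\label{ident}
In $\Om\times(0,T)$ we have
\begin{equation}\label{id1}
\gamma\na u\cdot\na h=a-2\na\cdot(\gamma S\na V)+\cR,
\end{equation}
where
\[
\cR:=\gamma\Big(2\beta\,\na w\cdot S\na V+u\na w\cdot(\na V-\na h)+(1-2\beta V)|\na V|^2\Big),
\]
as well as
\begin{equation}\label{id2}
|\na\psi|^2\le C\big(a+V^2+P|\na w|^2\big).
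\end{equation}
On $\pO\times(0,T)$ we have $|\gamma S\na V\cdot\nu|\le CP$.
\end{lem}
\begin{proof}
We abbreviate $p:=\na V$ and $q:=\na w$, so that
\begin{equation}\label{basic}
\na\gamma=-\beta\gamma(p-q),\qquad\na u=u(\na h+p-q),\qquad\Delta V=V-u .
\end{equation}
Differentiating the definition of $S$ gives $\na\cdot S=\frac12\na\Delta V-\beta\Delta V\,p$. As $S$ is trace-free, $S:(D^2V-\beta\,p\otimes p)=|S|^2$. Hence
\begin{align*}
2\na\cdot(\gamma Sp)&=\gamma\Big(2|S|^2+2\beta\,q\cdot Sp+p\cdot\na\Delta V-2\beta\Delta V|p|^2\Big)\\
&=\gamma\Big(2|S|^2+2\beta\,q\cdot Sp-u\,p\cdot\na h+(2\beta-1)u|p|^2+u\,p\cdot q+(1-2\beta V)|p|^2\Big).
\end{align*}
Adding $\gamma\na u\cdot\na h=\gamma u|\na h|^2+\gamma u(p-q)\cdot\na h$ yields \eqref{id1}.

Next, $\na|p|^2=2D^2V\,p=2Sp+(\beta|p|^2+V-u)p$. Together with \eqref{basic} this gives
\[
\na P=\gamma\Big(2Sp+2u\na h-(2\beta-1)u\,p+Vp+(\beta\rho-2u)q\Big).
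\]
Since $|p|^2\le\rho$ and $2u\le\rho$, we obtain $|\na P|\le C\psi(\sqrt a+V+\psi|q|)$, which is \eqref{id2}.

On $\pO$ we have $p\cdot\nu=0$. Therefore $Sp\cdot\nu=\nu\cdot D^2V\,p$, and differentiating the boundary condition in the tangential direction $p$ bounds this by $C|p|^2$ in modulus.
\end{proof}

A Hardy inequality, obtained from the supersolution $1+v$ in the usual way, shows that $\cA$ also controls $\rho$. We set
\[
Z:=\frac{\sqrt\gamma\,\rho}{1+v}\qquad\text{and}\qquad z:=\gamma^{\frac23}\rho,
\]
and note that
\begin{equation}\label{order}
P\le z=e^{-\frac{\beta v}6}(1+v)Z\le CZ .
\end{equation}

\begin{lem}\label{hardy}
For all $t\in(0,T)$,
\begin{equation}\label{h1}
\io Z^2+\io\frac{\gamma\rho^2}{\ln^2(e+\rho)}+\io P|\na w|^2+\|\psi\|_{1,2}^2\le C\cA
\qquad\text{and}\qquad\int_{\pO}P\le C\cA^{\frac34}.
\end{equation}
Moreover, for every measurable $G\subset\Om$,
\begin{equation}\label{h2}
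\int_G|\cR|\le C\|z\|_{L^2(G)}^{\frac12}\,\cA^{\frac12}\,\big(1+\|f\|_2^2\big)^{\frac14}.
\end{equation}
\end{lem}
\begin{proof}
We multiply $-\Delta v=u-v-f$ by $\frac{P}{1+v}$ and integrate by parts. By Young's inequality,
\begin{align*}
\io\frac{Pu}{1+v}+\io\frac{P|\na v|^2}{(1+v)^2}&=2\io\frac{\psi\na\psi\cdot\na v}{1+v}+\io\frac{P(v+f)}{1+v}\\
&\le\frac12\io\frac{P|\na v|^2}{(1+v)^2}+2\io|\na\psi|^2+\io P+\io Z|f| .
\end{align*}
Since $Z^2=\frac{P\rho}{(1+v)^2}$ and $\rho\le2|\na v|^2+2|\na w|^2+2u$, it follows from \eqref{id2} and \eqref{order} that
\[
\io Z^2\le C\io(a+V^2)+C\io Z\big(1+|f|+|\na w|^2\big).
\]
Young's inequality, \eqref{ell} and Lemma~\ref{lag} now give $\io Z^2\le C\cA$. By \eqref{order} we infer $\io P|\na w|^2\le C\cA$ and $\|\psi\|_2^2\le C\cA^{\frac12}$, and then $\|\psi\|_{1,2}^2\le C\cA$ by \eqref{id2}. The trace inequality $\int_{\pO}\psi^2\le C\|\psi\|_2\|\psi\|_{1,2}$ gives the boundary estimate.

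Where $\beta v\le2\ln(e+\rho)$, we have $\gamma\rho^2\ln^{-2}(e+\rho)\le CZ^2$. Elsewhere $\gamma\rho^2\le1$. This completes the proof of \eqref{h1}.

Finally, since $\gamma\rho\le z$ and $\gamma\rho^{\frac32}=z^{\frac32}$,
\[
|\cR|\le C\Big(\sqrt a\,z^{\frac12}|\na w|+z^{\frac32}|\na w|+(1+V)z\Big).
\]
H\"older's inequality, Lemma~\ref{lag}, \eqref{ell} and $\|z\|_2^2\le C\cA$ yield \eqref{h2}.
\end{proof}

Integrating \eqref{id1} does not yet bound the entropy, but it bounds $\cA$ in terms of it.

\begin{lem}\label{Aint}
For all $t\in(0,T)$ we have $\int_0^t\cA\le C\cH(t)$.
\end{lem}
\begin{proof}
By \eqref{0} and Lemmas~\ref{ident} and \ref{hardy},
\[
\frac d{dt}\io u\ln u+\io a=2\int_{\pO}\gamma S\na V\cdot\nu-\io\cR\le C\cA^{\frac34}\big(1+\|f\|_2^2\big)^{\frac14}.
\]
Hence $\frac d{dt}\io u\ln u+\frac12\cA\le C(1+\|f\|_2^2)$. We integrate in time, and use \eqref{bud} and $u\ln u\ge-\frac1e$.
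\end{proof}

\section{Estimates near concentrated mass}\label{s4}
We now show that the signal cannot remain small near an aggregate. The following is a local counterpart of \cite[Lemma 4.1]{BL}. Conservation of the total mass is replaced in it by the speed limit \eqref{flux}.

\begin{lem}\label{lower}
Let $t\in(0,T)$, $0<r<\min\{1,t\}$, $\eps>0$ and $x_0\in\bom$. If $\int_{\Om\cap B_r(x_0)}u(\cdot,t)\ge\eps$, then
\[
v(x,t)\ge c\,\eps\,\ln\frac1r\cdot\exp\Big(-\frac{C\cH(t)}{\eps^2\ln\frac1r}\Big)\qquad\text{for all }x\in\Om\cap B_r(x_0).
\]
\end{lem}
\begin{proof}
For $s\in(r^2,r)$ let
\[
\ell(s):=\int_{t-s}^t\sqrt{m\cD}\qquad\text{and}\qquad d(s):=r+\frac{2\ell(s)}\eps .
\]
We choose $\zeta$ with $0\le\zeta\le1$ and $|\na\zeta|\le1/d(s)$, equal to $1$ on $B_r(x_0)$ and to $0$ outside $B_{r+d(s)}(x_0)$. By \eqref{flux},
\[
\io\zeta u(\cdot,t-s)\ge\eps-\frac{\ell(s)}{d(s)}\ge\frac\eps2 .
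\]
For $x\in B_r(x_0)$ and $y\in{\rm supp}\,\zeta$ we have $|x-y|\le3r+2\ell(s)/\eps$, and thus $|x-y|^2/s\le18+8\ell^2(s)/(\eps^2s)$. Therefore \eqref{duh} and \eqref{gauss} give
\[
v(x,t)\ge c\,\eps\int_{r^2}^r\exp\Big(-\frac{C\ell^2(s)}{\eps^2s}\Big)\frac{ds}s .
\]
The measure $\frac{ds}s$ has mass $\ln\frac1r$ on $(r^2,r)$. By the one-dimensional Hardy inequality and \eqref{bud},
\[
\int_{r^2}^r\frac{\ell^2(s)}{s}\,\frac{ds}s\le4m\int_0^t\cD\le C\cH(t).
\]
The claim follows from Jensen's inequality.
\end{proof}

At length scales that are exponentially small in the entropy, either the local mass or the mobility is therefore small. In both cases the factor containing $z$ in \eqref{h2} improves.

\begin{lem}\label{small}
For all $\eps>0$ and $\sigma>0$ there is $N_0=N_0(\eps,\sigma)$ such that if $N\ge N_0$, and if $t\in(0,T)$ satisfies $\cH(t)\le N$, then
\[
\int_{\{\rho(\cdot,t)>e^{\sigma N}\}}z^2\le\eps\cA(t).
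\]
\end{lem}
\begin{proof}
Let $k:=e^{\sigma N}$ and $r:=k^{-\frac14}$. Since $\rho$ is bounded on $\bom\times[0,\frac T2]$, we may assume that $t>\frac T2$. By \eqref{order} and \eqref{h1}, we can fix $L=L(\eps)$ such that
\begin{equation}\label{s.1}
\int_{\{v\ge L\}}z^2\le\frac\eps2\cA .
\end{equation}
Let $\delta\in(0,1)$, to be fixed below depending only on $\eps$. We cover $\bom$ by balls $B_r(x_i)$ with $x_i\in\bom$, such that the balls $B_{2r}(x_i)$ have overlap bounded by an absolute constant. If $N$ is large, then $4r<\min\{1,\frac T2\}$ and $\ln\frac1{4r}\ge\frac{\sigma N}8$. With radius $4r$ and mass $\delta$, the lower bound in Lemma~\ref{lower} is then at least $N$ times a positive number depending on $\delta$ and $\sigma$. For large $N$, each $i$ thus satisfies
\begin{equation}\label{s.2}
\int_{\Om\cap B_{4r}(x_i)}u\le\delta\qquad\text{or}\qquad\gamma\le\delta\ \text{ in }\Om\cap B_{4r}(x_i).
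\end{equation}

We claim that for some $c_1\ge1$ and $\lambda_0:=c_1r^{-2}$,
\begin{equation}\label{s.3}
\lambda\,\big|\{P>\lambda\}\cap B_{2r}(x_i)\big|\le C\delta\qquad\text{for all }\lambda\ge\lambda_0\text{ and all }i.
\end{equation}
In the first case of \eqref{s.2}, \eqref{ell} shows that in $\Om\cap B_{2r}(x_i)$,
\[
|\na V(x)|\le C\int_{\Om\cap B_{4r}(x_i)}\frac{u(y)}{|x-y|}\,dy+\frac{Cm}r .
\]
The last term is at most $\frac12\sqrt\lambda$ if $c_1$ is large. Since $P\le|\na V|^2+2u$, \eqref{s.3} follows from \eqref{riesz} and Chebyshev's inequality. In the second case, the set in \eqref{s.3} is contained in $\{\rho>\lambda/\delta\}$. By \eqref{ell}, \eqref{riesz} and $\io u=m$, the latter has measure at most $C\delta/\lambda$.

Now let $0\le\zeta_i\le1$ be supported in $B_{2r}(x_i)$, with $\zeta_i=1$ on $B_r(x_i)$ and $|\na\zeta_i|\le\frac2r$, and put $\vp_i:=\zeta_i(\psi-\sqrt{\lambda_0})_+$. Where $\vp_i>s>0$, we have $P>\lambda_0+s^2$. Hence $s^2|\{\vp_i>s\}|\le C\delta$ by \eqref{s.3}. Lemma~\ref{lady} and the inequality $\lambda_0\ge r^{-2}$ give
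\begin{align*}
\int_{\{P>4\lambda_0\}}P^2&\le16\sum_i\io\vp_i^4\le C\delta\Big(\|\psi\|_{1,2}^2+r^{-2}\int_{\{P>\lambda_0\}}P\Big)\\
&\le C\delta\Big(\|\psi\|_{1,2}^2+\io P^2\Big)\le c_2\delta\cA,
\end{align*}
where the last step uses \eqref{order} and \eqref{h1}.

On $\{v<L\}\cap\{\rho>k\}$ we have $z\le e^{\beta L}P$ and $P>e^{-\beta L}k$. For large $N$, the latter number exceeds $4\lambda_0=4c_1k^{\frac12}$. The integral of $z^2$ over this set is then at most $c_2\delta e^{2\beta L}\cA$. We fix $\delta$ such that $c_2\delta e^{2\beta L}\le\frac\eps2$ and add \eqref{s.1}.
\end{proof}

\section{Global solvability for $\beta\ge\frac12$}\label{s5}
To use Lemma~\ref{small}, we need a version of the entropy which ignores moderate densities. Its cut-off has to depend on $u$ alone, whereas \eqref{id1} is more easily localized by a function of $\rho$. For slowly varying cut-offs the two choices differ little.

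\begin{lem}\label{renorm}
Let $\eta\in(0,1)$ and $k>0$. Let $\omega:[0,\infty)\to[0,1]$ be Lipschitz continuous, with $\omega=0$ on $[0,k]$ and
\begin{equation}\label{om}
0\le\omega'(s)\le\frac{\eta}{s\ln(e+s)}\qquad\text{for a.e. }s>0.
\end{equation}
Define $B$ by $B(0)=B'(0)=0$ and $B''(s)=\omega(s)/s$. Then for all $t\in(0,T)$,
\[
\frac d{dt}\io B(u)\le C\eta\cA+C\cA^{\frac34}\Big(1+\|z\|_{L^2(\{\rho>k\})}^{\frac12}\Big),
\]
with $C$ independent of $\omega$.
\end{lem}
\begin{proof}
Since $\na u=u(\na h+\na v)$,
\[
\frac d{dt}\io B(u)=-\io\omega(u)\gamma\na u\cdot\na h\le-\io\omega(u)\gamma u\na h\cdot\na v .
\]
As $a\ge\gamma u|\na h|^2$, \eqref{id1} implies $\gamma u\na h\cdot\na v\ge\cR-2\na\cdot(\gamma S\na V)$. We multiply this by $\omega(\rho)$ and integrate by parts to obtain
\begin{align}\label{r.1}
\frac d{dt}\io B(u)\le{}&\io\big(\omega(\rho)-\omega(u)\big)\gamma u\na h\cdot\na v-2\io\omega'(\rho)\gamma\na\rho\cdot S\na V\nonumber\\
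&+2\int_{\pO}\omega(\rho)\gamma S\na V\cdot\nu+\int_{\{\rho>k\}}|\cR| .
\end{align}
By Lemmas~\ref{ident} and \ref{hardy}, the second line is at most $C\cA^{\frac34}(1+\|z\|^{1/2}_{L^2(\{\rho>k\})})$.

Since $u\le\rho$, \eqref{om} shows that
\[
0\le\sqrt u\,\big(\omega(\rho)-\omega(u)\big)\le\int_u^\rho\sqrt s\,\omega'(s)\,ds\le\eta\int_0^\rho\frac{ds}{\sqrt s\ln(e+s)}\le\frac{C\eta\sqrt\rho}{\ln(e+\rho)} .
\]
We also have
\[
\sqrt{\gamma u}\,|\na h|\le\sqrt a,\qquad|\na v|\le\sqrt\rho+|\na w|,\qquad|S\na V|\le\sqrt{a\rho/\gamma},\qquad\gamma\na\rho=2\psi\na\psi+\beta P\na v .
\]
Thus each of the two integrands in the first line of \eqref{r.1} is bounded in modulus by
\[
C\eta\sqrt a\,\Big(|\na\psi|+\frac{\sqrt\gamma\,\rho}{\ln(e+\rho)}+\psi|\na w|\Big).
\]
By \eqref{h1} and the Cauchy--Schwarz inequality, the integral of this expression is at most $C\eta\cA$.
\end{proof}

We can now bound the entropy, by choosing the cut-off according to its running maximum.

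\begin{lem}\label{entropy}
We have $\sup_{t\in(0,T)}\cH(t)<\infty$.
\end{lem}
\begin{proof}
Otherwise there are $t_1\in(0,T)$ for which $N:=\cH(t_1)=\max_{[0,t_1]}\cH$ is arbitrarily large. Given $\eta\in(0,1)$, we let
\[
\sigma:=\eta e^{-2/\eta},\qquad k:=e^{\sigma N},\qquad\kappa:=e^{\eta N}.
\]
We take $N\ge N_0(\eta^4,\sigma)$ so large that $k\ge\max\{e,\|u(\cdot,0)\|_\infty\}$, and define
\[
\omega(s):=0\ \text{ for }s\le k,\qquad\omega(s):=\min\Big\{1,\ \frac\eta2\ln\frac{\ln s}{\ln k}\Big\}\ \text{ for }s>k .
\]
Then \eqref{om} holds, because $e+s\le s^2$ for $s\ge e$, and $\omega=1$ on $[\kappa,\infty)$. Consequently $B(u(\cdot,0))=0$, and $B(s)\ge s\ln\frac s\kappa-s$ for all $s>0$. Since $s\ln(e+s)\le s\ln s+e$, we find that
\begin{equation}\label{e.1}
N\le\io B(u(\cdot,t_1))+m\eta N+m+e|\Om| .
\end{equation}
By Lemma~\ref{small}, $\|z\|^{1/2}_{L^2(\{\rho>k\})}\le\eta\cA^{\frac14}$ on $(0,t_1)$. Lemmas~\ref{renorm} and \ref{Aint} and H\"older's inequality therefore give
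\[
\io B(u(\cdot,t_1))\le C\eta\int_0^{t_1}\cA+C\int_0^{t_1}\cA^{\frac34}\le C\eta N+CN^{\frac34}.
\]
With \eqref{e.1} we arrive at $N\le c_1(\eta N+N^{\frac34}+1)$, where $c_1$ depends on neither $\eta$ nor $N$. If we first fix $\eta<\frac1{2c_1}$ and then take $N$ large, this is a contradiction.
\end{proof}

The passage from the entropy to higher norms follows the $L^2$ argument given for local sensing in \cite{JW}.

\begin{lem}\label{bounded}
We have $\sup_{t\in(0,T)}\|u(\cdot,t)\|_\infty<\infty$.
\end{lem}
\begin{proof}
By Lemmas~\ref{entropy}, \ref{budget} and \ref{Aint}, $v$ is bounded in $W^{1,2}(\Om)$ and $\cA\in L^1((0,T))$. Let $\phi:=\sqrt\gamma\,u$ and $J:=\io\phi^2|\na v|^2$. From \eqref{trud} and \eqref{h1} we get
\begin{equation}\label{b.1}
\|\phi\|_2^2\le\io u\psi^2\le C\cA .
\end{equation}
Testing the first equation in \eqref{0} by $u$, and differentiating $\phi$, we obtain
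\[
\frac d{dt}\io u^2+\io\gamma|\na u|^2\le J\qquad\text{and}\qquad\|\na\phi\|_2^2\le2\io\gamma|\na u|^2+\frac{\beta^2}2J .
\]
Since $(1-\Delta)v=u-f$, Ladyzhenskaya's inequality and elliptic regularity give
\[
J\le\|\phi\|_4^2\|\na v\|_4^2\le C\|\phi\|_{1,2}\|\phi\|_2\big(\|u\|_2+\|f\|_2\big).
\]
By Young's inequality and the estimate for $\na\phi$, it follows that
\[
J\le\io\gamma|\na u|^2+C\|\phi\|_2^2\big(1+\|u\|_2^2+\|f\|_2^2\big).
\]
We use \eqref{b.1} for the first two terms in the bracket. For the third we use $\|\phi\|_2\le\|u\|_2$ and $\|f\|_2^2\le\cA$. This yields
\[
\frac d{dt}\io u^2\le C\cA\,\Big(1+\io u^2\Big),
\]
so that $u$ is bounded in $L^2(\Om)$ by Gronwall's lemma.

By standard smoothing estimates applied to \eqref{duh}, $v$ is then bounded in $W^{1,4}(\Om)\hookrightarrow L^\infty(\Om)$. In particular $\gamma$ has a positive lower bound. For each $p\ge2$ we therefore have, with constants depending on $p$,
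\[
\frac d{dt}\io u^p+c\io|\na u^{\frac p2}|^2\le C\|u^{\frac p2}\|_4^2\|\na v\|_4^2\le c\io|\na u^{\frac p2}|^2+C\io u^p .
\]
Hence $u$ is bounded in every $L^p(\Om)$ with $p<\infty$, and $\na v$ is bounded in $L^\infty(\Om)$. A Moser iteration (\cite[Lemma A.1]{TW12}) finishes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{theo1}]
If $\tm$ were finite, Lemma~\ref{bounded} would contradict \eqref{ext}.
\end{proof}

\section{Unbounded radial solutions}\label{s6}
In this section $\Om=B_R(0)$, $B_r:=B_r(0)$ and $\beta\ge0$. For a radial function $u\ge0$ with $\io u=m$ we write $M(r):=\int_{B_r}u$. The equation for $V$ and \eqref{ell} give
\begin{equation}\label{rad}
-2\pi rV_r=M(r)-\int_{B_r}V,\qquad0\le\int_{B_r}V\le\min\{m,Cr\}.
\end{equation}
In particular $|V_r|\le\frac m{2\pi r}$, which together with $\io V=m$ shows that $0\le V(R)\le C$. Since $\io uV=mV(R)-\int_0^RMV_r\,dr$, we infer that
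\begin{equation}\label{uV}
\Big|\io uV-\frac1{2\pi}\int_0^R\frac{M^2(r)}r\,dr\Big|\le C,
\end{equation}
with $C=C(m,R)$.

The next lemma does not use the evolution. In it, $\cF$, $\cD$ and the quantities in \eqref{not} are formed from a given pair of functions.

\begin{lem}\label{static}
Let $m,A,\tau>0$ and $\beta\ge0$, and let $m_1>0$ satisfy $\beta m_1<4\pi$. Then there is $C>0$ such that
\[
\cF\ge-C\big(1+\cD^{\frac14}\big)
\]
for all radial $u,v\in C^2(\bom)$ with $u>0$, $v\ge0$, $\partial_\nu v=0$ on $\pO$, and
\[
\io u=m,\qquad\int_{B_{R/2}}u\le m_1,\qquad\|v\|_2\le A .
\]
\end{lem}
\begin{proof}
From \eqref{rad} we get $V(r)\le\frac{m_1}{2\pi}\ln\frac Rr+C$. By Agmon's inequality and \eqref{ell},
\[
\|w\|_\infty\le C\|w\|_2^{\frac12}\|w\|_{W^{2,2}(\Om)}^{\frac12}\le C\cD^{\frac14}.
\]
With $b:=1-\frac{\beta m_1}{4\pi}\in(0,1]$, it follows that
\begin{equation}\label{t.1}
|x|^2e^{\beta v(x)}\le Ce^{C\cD^{1/4}}|x|^{2b}\qquad\text{in }\Om .
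\end{equation}
Moreover, $2\pi r|w_r|\le\int_{B_r}|w-f|\le Cr\cD^{\frac12}$.

We multiply the identity $u_r-uV_r=uh_r-uw_r$ by $2\pi r^2$ and integrate, using \eqref{rad} and $M_r=2\pi ru$. This gives the Pohozaev inequality
\[
2\pi r^2u(r)-2M(r)+\frac{M^2(r)}{4\pi}\le Cr+\int_{B_r}|x|\,u\,\big(|\na h|+|\na w|\big).
\]
Here
\[
\int_{B_r}|x|\,u|\na h|\le\cD^{\frac12}\Big(\int_{B_r}|x|^2e^{\beta v}u\Big)^{\frac12}.
\]
By \eqref{t.1} we conclude that
\[
(M(r)-8\pi)_+\le\min\Big\{m,\ e^{C(1+\cD^{1/4})}\Big(\frac rR\Big)^b\Big\}\qquad\text{for }r\in(0,R),
\]
and hence
\begin{equation}\label{t.2}
\int_0^R\frac{(M(r)-8\pi)_+}r\,dr\le C\big(1+\cD^{\frac14}\big).
\end{equation}

Let $\tilde u$ be the restriction of $u$ to the largest ball $B_r\subset\Om$ with $M(r)\le8\pi$, extended by zero. Its mass function is $\tilde M=\min\{M,8\pi\}$. The logarithmic Hardy--Littlewood--Sobolev inequality (\cite{CL}) states that for $\tilde m:=\int\tilde u$,
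\[
\iint\tilde u(x)\tilde u(y)\ln\frac1{|x-y|}\,dx\,dy\le\frac{\tilde m}2\Big(\int\tilde u\ln\tilde u+\tilde m\,(1+\ln\pi-\ln\tilde m)\Big).
\]
By Newton's theorem and $\tilde m\le8\pi$, this implies
\[
\int_0^R\frac{\tilde M^2(r)}r\,dr=\iint\tilde u(x)\tilde u(y)\ln\frac R{|x-y|}\,dx\,dy\le4\pi\io u\ln u+C .
\]
Since $M^2\le\tilde M^2+2m(M-8\pi)_+$, \eqref{uV} and \eqref{t.2} give
\[
\frac12\io uV\le\io u\ln u+C\big(1+\cD^{\frac14}\big).
\]
The claim now follows from \eqref{FV}.
\end{proof}

Data of very negative energy are obtained by concentrating a mass slightly above $8\pi$.

\begin{lem}\label{data}
Let $8\pi<m_0<m$. Then there are $A>0$ and smooth radial data $(u_0^\lambda,v_0^\lambda)$, $\lambda\in(0,\frac R2)$, which satisfy \eqref{init} and
\[
\io u_0^\lambda=m,\qquad\int_{B_{3R/4}}u_0^\lambda=m_0,\qquad\cF(u_0^\lambda,v_0^\lambda)\to-\infty\ \text{ as }\lambda\searrow0,
\]
and for which the corresponding solutions fulfill $\|v(\cdot,t)\|_2\le A$ for all $t\in(0,\tm)$.
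\end{lem}
\begin{proof}
We fix nonnegative radial functions $\vp_1\in C_0^\infty(B_1)$ and $\vp_2\in C_0^\infty(\Om\setminus\overline{B_{3R/4}})$ with integrals $m_0$ and $m-m_0$, respectively. Let
\[
u_0^\lambda:=\lambda^{-2}\vp_1(\cdot/\lambda)+\vp_2\qquad\text{and}\qquad v_0^\lambda:=(1-\Delta)^{-1}u_0^\lambda .
\]
Then $\io u_0^\lambda\ln u_0^\lambda=2m_0\ln\frac1\lambda+O(1)$, and $M(r)\ge m_0$ for $r\ge\lambda$. By \eqref{FV} and \eqref{uV},
\[
\cF(u_0^\lambda,v_0^\lambda)\le2m_0\Big(1-\frac{m_0}{8\pi}\Big)\ln\frac1\lambda+C\to-\infty\qquad\text{as }\lambda\searrow0 .
\]
The bound for $v$ follows from \eqref{ell}, \eqref{duh} and \eqref{semi}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{theo2}]
We consider the solutions emanating from the data of Lemma~\ref{data}, and write $y(t):=-\cF(t)$. Then $y'=\cD\ge0$, and $y(0)\to\infty$ as $\lambda\searrow0$. All constants below are independent of $\lambda$.

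\medskip
{\bf Case $\beta<\frac12$.} We can choose $8\pi<m_0<m_1<m$ such that $\beta m_1<4\pi$. Let
\[
t_\star:=\sup\Big\{t\in(0,\tm):\ \int_{B_{R/2}}u(\cdot,s)\le m_1\text{ for all }s\in[0,t]\Big\}>0 .
\]
If $\lambda$ is small, Lemma~\ref{static} shows that $y'=\cD\ge cy^4$ on $(0,t_\star)$. Consequently
\[
t_\star\le\frac{C}{y^3(0)}\qquad\text{and}\qquad\int_0^{t_\star}\sqrt\cD=\int_0^{t_\star}\frac{y'}{\sqrt\cD}\le C\int_0^{t_\star}\frac{y'}{y^2}\le\frac C{y(0)} .
\]
We apply \eqref{flux} to a function $0\le\zeta\le1$ which equals $1$ on $B_{R/2}$ and vanishes outside $B_{3R/4}$. For small $\lambda$ this gives
\[
\int_{B_{R/2}}u(\cdot,t)\le m_0+\frac C{y(0)}\le\frac{m_0+m_1}2\qquad\text{for all }t\in(0,t_\star).
\]
By continuity, $t_\star=\tm$. Thus $\tm$ is finite, and $u$ is unbounded by \eqref{ext}.

\medskip
{\bf Case $\beta\ge\frac12$.} Here $\tm=\infty$ by Theorem~\ref{theo1}. We fix any $m_0\in(8\pi,m)$. Let $\cD_0$ denote the dissipation with $\gamma$ replaced by $1$. Lemma~\ref{static}, applied with exponent $0$ and $m_1=m$, provides $c_1>0$ such that
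\[
y(t)\le c_1\big(1+\cD_0^{\frac14}(t)\big)\qquad\text{for all }t>0 .
\]
We choose $\lambda$ so small that $y(0)>c_1$, and suppose that $u$ is bounded. Then $v$ is bounded by the maximum principle. Hence $\cF$ is bounded from below, and $\cD_0$ is at most a constant multiple of $\cD$. By \eqref{en} there are $t_j\to\infty$ with $\cD_0(t_j)\to0$. This leads to $y(0)\le\limsup_{j\to\infty}y(t_j)\le c_1$, a contradiction.
\end{proof}

\end{document}
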